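\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\p}{{\mathbb P}}
\newcommand{\g}{{\mathbb G}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\da}{\dashrightarrow}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Special birational transformations of type $(2,b)$]{Special quadratic birational transformations with inverse of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alzati and Sierra classified the special birational transformations $\Phi:\p^r\da Z$ of type $(2,2)$ onto an LQEL-manifold $Z\neq\p^r$. We obtain the classification for every type $(2,b)$ with $b\geq2$. Exactly one further family appears: it has type $(2,4)$ and its base locus is a Fano threefold of genus $7$. When the base locus is not secant defective, the classification holds for every prime Fano manifold $Z\neq\p^r$, with no LQEL hypothesis.
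\end{abstract}
\maketitle

\section{Introduction}

A birational map $\Phi:\p^r\da Z$ onto a complex prime Fano manifold is \emph{special} if its base scheme $X$ is smooth and connected. It has \emph{type $(2,b)$} if $\Phi$ is given by quadrics and $\Phi^{-1}$ by forms of degree $b$. Let $n$ be the dimension of $X$ and $\delta$ its secant defect.

For $Z=\p^r$ and $b=2$, Ein and Shepherd-Barron \cite{ESB} proved that $X$ is a Severi variety. For $Z\neq\p^r$, Alzati and Sierra \cite{AS} showed that the secant defect of $Z$ satisfies
\begin{equation}\label{eq:bound}
\delta(Z)\geq 2b+(2b-1)\delta,
\end{equation}
with equality exactly when $Z$ is an LQEL-manifold, that is, when two general points of $Z$ lie on a quadric of dimension $\delta(Z)$ contained in $Z$. Their main theorem describes the case of equality for $b=2$: then $X$ is a rational normal scroll or a hyperplane section of a Severi variety. For arbitrary $b$ they treated linear sections of rational homogeneous varieties other than projective spaces and quadrics, and they asked whether \eqref{eq:bound} can be strict \cite[Corollary 5 and Question 1]{AS}.

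Fu and Hwang \cite{FH} have since classified the type $(2,1)$. For $b=2$, Li \cite{Li} replaced the LQEL hypothesis by the assumption that $Z$ is a hypersurface, or that $Z$ is a complete intersection and $\Phi^{-1}$ has smooth base locus (see also \cite{St1}). For arbitrary $b$, the classification is known when $n\leq3$ \cite{AS2,St2,St3}.

In Theorem \ref{thm:main} we extend the theorem of Alzati and Sierra in two ways. First, we classify the case of equality in \eqref{eq:bound} for all $b\geq2$. The only transformations with $b\geq3$ are those of type $(2,4)$ from $\p^8$ to a quadric, defined by a $3$-dimensional linear section of the spinor tenfold. Secondly, for $\delta=0$ we prove the same classification, for all $b\geq2$ and all $n$, with no assumption on $Z\neq\p^r$. So the answer to their question is negative for $\delta=0$. We also obtain all special quadratic transformations onto a smooth quadric (Corollary \ref{cor:quadric}). We do not decide whether \eqref{eq:bound} can be strict for $\delta>0$, and we do not treat $Z=\p^r$.

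The case $\delta>0$ follows quickly from the study of lines on $Z$ made in \cite{AS} and from results of Russo \cite{Ru}. The main work is the case $\delta=0$. Here each point of $X$ is blown up to a linear space $\Pi\subset Z$ of half the dimension of $Z$. These spaces only sweep out a divisor, so Sato's classification \cite{Sa} does not apply. However, $\Pi^2=1$. We compare this equality with positivity properties of the conormal bundle of $\Pi$, and find that $Z$ is a Grassmannian of lines or a quadric. In the latter case $N_{X/\p^r}(-2)$ is a maximal isotropic subbundle of a trivial bundle, and this forces $n\leq3$.

\section{Preliminaries and first results}

Throughout, $\Phi:\p^r\da Z$ is special of type $(2,b)$ with $b\geq2$. We may assume that $\Phi$ is defined by all the quadrics through $X$. Let $\sigma:W\to\p^r$ be the blowing-up along $X$, with exceptional divisor $E$, and let $\tau:W\to Z$ be the induced morphism. Let $Y\subset Z$ be the base locus of $\Phi^{-1}$ and $E_Z:=\tau^{-1}(Y)$. We write $H$ and $H_Z$ for the pull-backs to $W$ of the hyperplane classes, $h$ for the hyperplane class of $X$, and $N_X$ for $N_{X/\p^r}$. Let $i(Z)$ be the index of $Z$ and $c:=r+1-i(Z)$ its coindex. By \cite{KO}, $c\geq0$, with $c=0$ only for $\p^r$ and $c=1$ only for a quadric.

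\begin{proposition}[{\cite[\S2]{AS}, \cite[\S2]{AS2}}]\label{prop:basic}
With this notation:
\begin{enumerate}
\item[(i)] $E_Z$ is a prime divisor, $H_Z=2H-E$, $E_Z=bH_Z-H$ and $K_W=\tau^*K_Z+(\delta+1)E_Z$;
\item[(ii)] $\sigma(E_Z)$ is the secant variety $SX$, and it is a hypersurface of degree $2b-1$;
\item[(iii)] the general fibre of $E_Z\to Y$ is the strict transform of a $\p^{\delta+1}$ meeting $X$ in a quadric hypersurface;
\item[(iv)] $r=2n+2-\delta$, $\dim Y=r-2-\delta$ and $c=n+2-b(\delta+1)$.
\end{enumerate}
\end{proposition}

By (ii), $X$ is non-degenerate. Since $tH-E-K_W=(t+\delta-1)H+(r-n)H_Z$, Kawamata--Viehweg vanishing gives, as in \cite{St1},
\begin{equation}\label{eq:KV}
H^j(\mathcal I_X(t))=0\qquad\text{for } j,t\geq1.
\end{equation}
We will also use the standard formula for the blowing-up $M'$ of a manifold $M$ along a submanifold of codimension $k$, with normal bundle $\mathcal N$ and exceptional divisor $D$ (see \cite[\S15.4]{Ful}; pull-backs are omitted):
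\begin{equation}\label{eq:ch2}
2\ch_2(M')=2\ch_2(M)-2D\cdot c_1(\mathcal N)+(k+1)D^2.
\end{equation}

\subsection{Secant defective base loci}

\begin{proposition}\label{prop:defective}
Assume $\delta>0$. If $Z\neq\p^r$ is an LQEL-manifold, then $Z$ is a quadric and $b=2$.
\end{proposition}

\begin{proof}
Let $z=\Phi(p)$ be a general point and let $\LL_z\subset\p^{r-1}$ be the variety of lines of $Z$ through $z$. It is smooth of codimension $c$, its secant variety is $\p^{r-1}$, and it contains the projection of $X$ from $p$ \cite[Proposition 7 and Corollary 2]{AS}. Thus $\delta(\LL_z)=\dim\LL_z+1-c$. As $\delta(Z)\geq7$, it follows from \cite[Theorems 2.1 and 2.3]{Ru} that $\LL_z$ is a prime Fano manifold of index $(\dim\LL_z+\delta(\LL_z))/2$. So the globally generated rank $c$ bundle $\mathcal N:=N_{\LL_z/\p^{r-1}}(-1)$ has degree $(c+1)/2$ on every line.

Since $SX$ is a non-linear hypersurface, the $3$-secant planes of $X$ fill $\p^r$. Hence $p\in\langle x_1,x_2,x_3\rangle$ for general $x_j\in X$, and the tangent spaces to $X$ at the $x_j$ span $\p^r$ by Terracini's lemma. This plane is mapped by $\Phi$ onto a plane, so its projection from $p$ is a line $\ell\subset\LL_z$. If $\mathcal N|_\ell$ had a trivial summand, some hyperplane would be tangent to $\LL_z$ along $\ell$, and would contain the projections of the three tangent spaces. This is impossible. Therefore $(c+1)/2\geq c$, and $Z$ is a quadric.

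By \eqref{eq:KV}, $X$ is linearly normal. The classification of conic-connected manifolds \cite[Theorem 2.2]{IR} then shows that either $X$ is a prime Fano manifold of index $(n+\delta)/2$, or it is the Veronese surface, $\p^2\times\p^2$, or a hyperplane section of the latter (see \cite[\S3.3]{Li}). In the last three cases $SX$ is a cubic, so $b=2$.

In the first case $H^2,HE,E^2$ is a basis of $H^4(W,\mathbb Q)$. As $\dim Y<r-2$, the map $\tau_*$ kills every cycle of codimension $2$ supported on $E_Z$, but it does not kill $H_Z^2$. So its kernel in $H^4(W,\mathbb Q)$ is spanned by $E_ZH$ and $E_ZH_Z$. By \eqref{eq:ch2}, this kernel contains
$$2\ch_2(W)-2\tau^*\ch_2(Z)=(r+1)H^2-3(r-n)HE+(r-n+1)E^2-(r-2)H_Z^2 .$$
Hence this quadratic form vanishes when we substitute $H_Z=1$, $H=b$, $E=2b-1$. Since $c=1$, we have $r=(2b-1)(\delta+1)+1$ and $r-n=(b-1)(\delta+1)+2$, and the substitution gives $2(b-1)(b-2)=0$.
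\end{proof}

\subsection{A lemma on globally generated bundles}

We regard Chern classes on projective spaces as integers. Part (i) below is in accordance with \cite[Conjecture 0.3]{ACM}.

\begin{lemma}\label{lem:bundle}
Let $\G$ be a globally generated bundle of rank $m$ on $\p^m$ with $H^0(\G(-1))=0$ and $c_1(\G)=c$, where $2\leq c\leq m-1$. Then:
\begin{enumerate}
\item[(i)] if $2c\leq m$, then $0<c_1(\G)<c_2(\G)<\dots<c_m(\G)$;
\item[(ii)] $c_{m-c+1}(\G)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Griffiths' vanishing theorem \cite[\S7.3]{Laz}, every globally generated bundle $\mathcal F$ with $c_1(\mathcal F)=c$ satisfies
\begin{equation}\label{eq:Gr}
H^i(\mathcal F(j))=0\qquad\text{for } i>0,\ j\geq c-m.
\end{equation}

(i) Let $M$ be the kernel of $H^0(\G)\otimes\O\to\G$. For $1\leq i\leq m-2$ we have
$$H^i(\G(j))\cong H^{i+1}(M(j))\cong H^{m-1-i}(M^*(-j-m-1))^*.$$
Applying \eqref{eq:Gr} to $\G$ and $M^*$, we see that this group vanishes for $j\geq c-m$ and for $j\leq-c-1$, hence for all $j$. Minimal generators of $\bigoplus_jH^0(\G(j))$ give a sequence
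$$0\to\mathcal B\to(H^0(\G)\otimes\O)\oplus\mathcal A\to\G\to0,$$
where $\mathcal A$ is a sum of negative line bundles. The bundle $\mathcal B$ has no sections and no intermediate cohomology. By Horrocks' criterion, $\mathcal B=\bigoplus\O(-b_j)$ with $b_j\geq1$.

The map $\mathcal B\to\mathcal A$ is surjective with kernel $M$, and $M\subset\mathcal B$ gives $\rk M\leq c<m$. By minimality, the entries of this map vanish at the origin of $\mathbb C^{m+1}$. If $\mathcal A\neq0$, its maximal minors therefore vanish on a cone of codimension at most $\rk M+1\leq m$, contradicting surjectivity. So $\mathcal A=0$, and the Chern polynomial of $\G$ is $\prod(1-b_jt)^{-1}$ with $\sum b_j=c\geq2$. Its coefficients increase strictly.

(ii) Otherwise $c$ general sections of $\G$ are everywhere independent. Take the quotient and remove its trivial direct summands. We get a globally generated bundle $\mathcal F\neq0$ of rank at most $m-c$, with $c_1(\mathcal F)=c$ and $H^0(\mathcal F^*)=H^0(\mathcal F(-1))=0$. Now $H^i(\mathcal F(-1-i))$ vanishes for $0<i<m-c$ by \eqref{eq:Gr}, for $m-c\leq i<m$ by Le Potier's theorem \cite[Theorem 7.3.5]{Laz}, and for $i=m$ by Serre duality. Thus $\mathcal F(-1)$ is $0$-regular, hence globally generated, a contradiction.
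\end{proof}

\section{The classification}

We recall the result to be extended, and the known example with $b>2$.

\begin{theorem}[{\cite[Theorem 5]{AS}}]\label{thm:AS}
If $b=2$ and $Z\neq\p^r$ is an LQEL-manifold, then $\Phi$ is as in case (i) or (ii) of Theorem \ref{thm:main} below. Both cases occur.
\end{theorem}

\begin{example}[see \cite{St2}]\label{ex:spinor}
Let $X\subset\p^8$ be a general $3$-dimensional linear section of the spinor tenfold $S_4\subset\p^{15}$. It is a prime Fano threefold of genus $7$. The ten quadrics through $X$ define a special birational transformation of type $(2,4)$ onto a smooth quadric of $\p^9$.
\end{example}

\begin{theorem}\label{thm:main}
Let $\Phi:\p^r\da Z$ be a special birational transformation of type $(2,b)$, with $b\geq2$ and $Z\neq\p^r$. Assume that $\delta=0$, or that $Z$ is an LQEL-manifold. Then one of the following holds:
\begin{enumerate}
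\item[(i)] $b=2$, $X\subset\p^{2n+2}$ is a rational normal scroll of degree $n+3$, and $Z=\g(1,n+2)$;
\item[(ii)] $b=2$, $X$ is a hyperplane section of a Severi variety, and $Z$ is a quadric;
\item[(iii)] $b=4$, $X\subset\p^8$ is a $3$-dimensional linear section of $S_4$, and $Z$ is a quadric.
\end{enumerate}
All three cases occur, and in each of them $\delta(Z)=2b+(2b-1)\delta$.
\end{theorem}

In \S\ref{ss:linear} and \S\ref{ss:quadric} we assume $\delta=0$ and set $m:=n+1$. Thus $r=2m$ and $c=m+1-b$. Near each $1$-dimensional fibre, $\tau$ is the blowing-up of a smooth centre of codimension $2$ \cite[Theorem 4.1]{AW}.

\subsection{A family of linear spaces in $Z$}\label{ss:linear}

Write $\p^r=\p(V)$, $Z\subset\p(U)$ and $\Phi(u)=q(u,u)$, with $q:V\times V\to U$ symmetric and bilinear. We use the same letter for a point and for a vector representing it. For $x\in X$, the kernel of $q(x,\cdot)$ is the affine tangent space $\widehat T_x$. So $N_X(-2)$ is a subbundle of $U\otimes\O_X$ with fibres $\widehat\Pi_x:=q(x,V)$, and $\tau$ identifies $\sigma^{-1}(x)$ with the linear space
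$$\Pi_x:=\p(\widehat\Pi_x)\cong\p^m\subset Z.$$
The bundle $N_X(-2)$ is also a quotient of $V\otimes\O_X(-1)$, and its determinant is $K_X-h$. Hence, for a line $\ell\subset X$ with $-K_X\cdot\ell=p+2$,
\begin{equation}\label{eq:split}
N_X(-2)|_\ell\cong\O(-1)^{p+3}\oplus\O^{n-1-p}.
\end{equation}

Fix a general $x\in X$, and put $T:=\widehat T_x/\mathbb Cx$, $\Pi:=\Pi_x$ and $N:=N_{\Pi/Z}$. The equations $q(v,v)=0$ define the scheme $\LL_x\subset\p(T)$ of lines of $X$ through $x$. These lines are free, so $\LL_x$ is smooth, of dimension $p$ at a line $\ell$ as in \eqref{eq:split}. It may be empty or disconnected.

We have $c_1(N)=b-1$, and $N$ is a subbundle of $(U/\widehat\Pi_x)\otimes\O(1)$. So the zero scheme of a section of $N$ is a linear subspace, and $\G:=N^*(1)$ is globally generated with $c_1(\G)=c$. The normal bundle of $\Pi$ in $W$ is $(T\otimes\O)\oplus\O(-1)$, and $d\sigma$ makes it a subbundle of $T_x\p^r\otimes\O$. The differential of $\tau$ induces a map
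$$\varphi:(T\otimes\O)\oplus\O(-1)\to N,$$
whose determinant defines the hypersurface $F:=E_Z\cap\sigma^{-1}(x)\subset\Pi$, of degree $b$. For $v\in T$, the section $s_v:=\varphi(v)$ is given by
$$s_v(q(x,u))=q(v,u)\bmod\widehat\Pi_x.$$

\begin{lemma}\label{lem:Pi}
With this notation:
\begin{enumerate}
\item[(i)] $F$ is integral, and the tangential projection $\pi:y\mapsto q(x,y)$ maps $X$ birationally onto $F$. For general $y$, the kernel of $\varphi$ at $\pi(y)$ is the direction of $\langle x,y\rangle$. In particular, $T\otimes\O\to N$ drops rank in codimension at least $2$.
\item[(ii)] $c_m(N)=1$.
\item[(iii)] $H^0(N^*)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For general $y\in X$, the strict transform $\lambda$ of $\langle x,y\rangle$ is the whole fibre of $\tau$ over $z:=q(x,y)$. So $\pi$ is birational onto its image, and the kernel of $d\tau$ along $\lambda$ is $T_\lambda$. As $E$ meets $\lambda$ transversally at two points, $E\cap E_Z$ is smooth at these points. By generic smoothness, $F$ is smooth at $z$.

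(i) It remains to see that $F$ has no other component. By specialization, each $\xi\in F$ lies on a curve contracted by $\tau$ which $\sigma$ maps isomorphically onto a line $\ell\ni x$. If $\ell\not\subset X$, then $\ell$ is secant or tangent to $X$. So $\xi=q(x,y')$ with $y'\in X$, or $\xi=q(v,v)$ with $v\in T$, and the latter points form a set of dimension at most $n-1$. If $\ell\subset X$, then $\xi$ lies in the trivial part of \eqref{eq:split}, and such points form a set of dimension at most $p+(n-2-p)$. Since $F$ has pure dimension $n$, it is the closure of $\pi(X)$.

(ii) The map $q:X\times X\da Y$ is dominant, so $T_zY\subset T_z\Pi_x+T_z\Pi_y$. The fibres $\sigma^{-1}(x)$ and $\sigma^{-1}(y)$ are transversal to $E_Z$ at two distinct points of $\lambda=\p(T_zZ/T_zY)$. Hence $T_z\Pi_x+T_z\Pi_y=T_zZ$. Being linear, $\Pi_x$ and $\Pi_y$ meet only at $z$, and $c_m(N)=\Pi_x\cdot\Pi_y=1$.

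(iii) Let $\psi:N\to\O$ be a homomorphism. Each $s_v$ has a zero by (ii), so the constant $\psi(s_v)$ is zero. On a general line of $\Pi$ we have $N/(T\otimes\O)\cong\O(b-1)$ by (i). As $b\geq2$, we get $\psi=0$.
\end{proof}

Put $a_i:=c_i(\G)$. Then Lemma \ref{lem:Pi}(ii) reads
\begin{equation}\label{eq:alt}
a_1-a_2+\dots\pm a_m=0.
\end{equation}
As $\G$ is globally generated, $a_0,\dots,a_m$ is a log-concave sequence of non-negative integers with no internal zeros. This is a consequence of the Khovanskii--Teissier inequalities (see \cite[\S3]{Al}).

\begin{lemma}\label{lem:point}
If $c\geq2$, then $2c>m$, and for general $v\in T$ the zero scheme of $s_v$ is a reduced point.
\end{lemma}

\begin{proof}
Lemma \ref{lem:bundle} applies to $\G$ by Lemma \ref{lem:Pi}(iii). Its part (i) and \eqref{eq:alt} give $2c>m$.

Suppose that the general $s_v$ vanishes on $\Lambda\cong\p^e$ with $e\geq1$. The pairs $(v,\xi)\in\p(T)\times\Pi$ with $s_v(\xi)=0$ then form a set of dimension at least $n-1+e$. Its image in $\Pi$ has dimension at most $n-1$, by Lemma \ref{lem:Pi}(i). So at some point the kernel of $\varphi$ has dimension at least $e+1$, and $F$ has multiplicity at least $e+1$ there. Hence
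$$e\leq b-1=m-c,$$
and $a_{e+1}>0$ by Lemma \ref{lem:bundle}(ii).

The differential of $s_v$ embeds $N_{\Lambda/\Pi}=\O(1)^{m-e}$ as a subbundle of $N|_\Lambda$. Let $\mathcal Q$ be the quotient. The excess intersection formula \cite[\S6.3]{Ful} gives $c_e(\mathcal Q)=c_m(N)=1$. Since $\mathcal Q^*(1)$ and $\G|_\Lambda$ have the same Chern classes, this equality and \eqref{eq:alt} give
$$a_1-a_2+\dots\pm a_e=0,\qquad a_{e+1}-a_{e+2}+\dots\pm a_m=0.$$
If $a_{e+2}<a_{e+1}$, the sequence would be non-increasing from there on, and the second sum would be positive. So $a_{e+2}\geq a_{e+1}$, and log-concavity gives $0<a_1\leq\dots\leq a_{e+2}$. The first equality now forces $e$ to be even and $a_1=a_2$. By log-concavity again, $a_1=\dots=a_{e+2}=c$.

Let $\ell\subset P\subset\Pi$ be a general line and plane. Riemann--Roch gives $\chi(N^*|_P)=\binom{c+1}2-a_2=\binom c2$. As $\G$ is globally generated, $H^2(N^*|_P)=0$ and $h^0(N^*|_\ell)=c$. As $N^*|_P$ injects into $\O^n\oplus\O(1)$, we have $h^0(N^*(-1)|_P)\leq1$. Therefore $\binom c2\leq c+1$, that is, $c\leq3$.

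Together with $2\leq e\leq m-c<c$, this leaves only $c=3$, $m=5$, $e=2$ and $(a_1,\dots,a_5)=(3,3,3,3,0)$. But $T_{\p^5}(-1)\oplus\O(2)$ has Chern classes $(3,3,3,3,3)$. Its Euler characteristic would then differ from that of $\G\oplus\O$ by $3/4!$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:scroll}
If $\delta=0$ and $c\geq2$, then $\Phi$ is as in Theorem \ref{thm:main}(i).
\end{proposition}

\begin{proof}
Note that $n\geq c\geq2$. Let $x+tv+t^2u+t^3u'+\cdots$ be an arc on the affine cone over $X$. The terms of order $2$ and $3$ in the equations of $X$ give $q(v,v)=-2q(x,u)$ and $q(v,u)=-q(x,u')$. So for $v\notin\LL_x$ the point $q(v,v)$ lies in $\Pi$ and is a zero of $s_v$.

Suppose that a general line $\p^1\subset\p(T)$ misses $\LL_x$. Then $\gamma(v):=q(v,v)$ defines a morphism $\gamma:\p^1\to\Pi$ with $\gamma^*\O(1)=\O(2)$. The differentials of the sections $s_v$ at $\gamma(v)$ give a map $\gamma^*T_\Pi\to\gamma^*N\otimes\O_{\p^1}(1)$, which is generically bijective by Lemma \ref{lem:point}. Comparing degrees, $2(m+1)\leq2(b-1)+m$. This says $2c+2\leq m$, contradicting Lemma \ref{lem:point}.

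So $\dim\LL_x\geq n-2$, and $K_X+(n-1)h$ is not nef. By adjunction theory \cite[\S7.2]{BS}, $X$ is a linear space, a quadric, a Veronese surface or a scroll over a curve. As $X$ spans $\p^{2n+2}$, it is a scroll, say of degree $d$ over a curve of genus $g$. By \eqref{eq:KV} we have $d+n(1-g)=2n+3$ and
$$h^0(\mathcal I_X(2))=\tbinom{2n+4}2-(n+1)d-\tbinom{n+1}2(1-g)=\tbinom{n+3}2-g\tbinom{n+1}2.$$
For $g\geq1$ this is at most $r+1$, whereas $Z\neq\p^r$. So $g=0$ and $d=n+3$. For these scrolls $b=2$ and $Z=\g(1,n+2)$, by a theorem of Semple \cite{Se} (see \cite[Example 1]{AS}).
\end{proof}

\subsection{Transformations onto a quadric}\label{ss:quadric}

Assume now $\delta=0$ and $c=1$. Then $b=n+1$, and $Z$ is defined by a non-degenerate form $\langle\,,\rangle$ on $U\cong\mathbb C^{2n+4}$. We have $\G\cong T_\Pi(-1)$, so all $a_i$ equal $1$, and \eqref{eq:alt} shows that $n$ is odd. The spaces $\widehat\Pi_x$ are maximal isotropic, so there is an exact sequence
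\begin{equation}\label{eq:iso}
0\to N_X(-2)\to U\otimes\O_X\to N_X^*(2)\to0.
\end{equation}
In particular, $\ch_2$ and $\ch_4$ of $N_X(-2)$ vanish. The Pl\"ucker line bundle on the variety of maximal isotropic subspaces is a square, so $h-K_X$ is divisible by $2$. Hence
\begin{equation}\label{eq:odd}
-K_X\cdot\ell\ \text{ is odd for every line }\ell\subset X.
\end{equation}

\begin{lemma}\label{lem:fibre}
Let $G\subset X$ be a connected submanifold of positive dimension with trivial normal bundle. If $-K_G-4h$ is ample, then $G=X$.
\end{lemma}

\begin{proof}
By Kodaira vanishing, $\O_G(-j)$ has no cohomology for $1\leq j\leq4$. Let $\mathcal J$ be the cokernel of $N_X^*\to V^*\otimes\O_X(-1)$. It fits into $0\to\Omega_X\to\mathcal J\to\O_X\to0$. Restricting all bundles to $G$, and using \eqref{eq:iso} for the second isomorphism, we get
$$H^0(\mathcal J)\cong H^1(N_X^*)\cong H^2(N_X(-4))\cong H^3(\mathcal J^*(-4))\cong H^3(T_G(-4)).$$
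The last group is $H^3(G,\Omega_G^{\dim G-1}(-K_G-4h))$, which is zero by Nakano vanishing. The conormal bundle of $G$ in $X$ is a trivial subbundle of $\mathcal J|_G$, so it has rank $0$.
\end{proof}

The quadrics $q(v,v)$ give a base point free system on the blowing-up of $\p(T)$ along $\LL_x$. Let $w$ be its top self-intersection number.

\begin{lemma}\label{lem:curve}
We have $w\leq\binom n2+1$. Moreover, there is a curve $C$ on $X$ with $-K_X\cdot C>\frac{n-3}2\,h\cdot C$.
\end{lemma}

\begin{proof}
Blow up $x\in X$, with exceptional divisor $D=\p(T)$. The map $\pi$ is given by a subsystem of $|h-2D|$ which cuts on $D$ the quadrics $q(v,v)$. Its base scheme is the cone over $\LL_x$ away from $D$, and it meets $D$ in the smooth scheme $\LL_x$. So it is the strict transform of that cone, which is smooth. Blowing it up, with exceptional divisor $D'$, we get a birational morphism $\pi:\widetilde X\to F$ with $L:=\pi^*\O(1)=h-2D-D'$.

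The normal bundle of the second centre restricts to a sum of copies of $\O(-1)$ on each ruling. So $D'$ is covered by curves of $L$-degree $0$, and $\dim\pi(D')\leq n-2$. Let $P\subset\Pi$ be a general plane. Then $C:=\pi^{-1}(P)$ misses $D'$, and it is the normalization of the integral plane curve $\overline C:=F\cap P$, of degree $b=n+1$ and arithmetic genus $\binom n2$. Let $g$ be the genus of $C$. We have $D\cdot C=w$ and $L\cdot C=b$, so adjunction gives
\begin{equation}\label{eq:C}
h\cdot C=b+2w,\qquad -K_X\cdot C=(n-1)(b+w)-2g+2.
\end{equation}

Let $\mathcal R$ be the cokernel of $\varphi^*:N^*|_P\to\O_P^n\oplus\O_P(1)$. It is a torsion-free sheaf of rank one on $\overline C$. Since $N^*=T_\Pi(-2)$, we have $\chi(N^*|_P)=0$ and $\chi(\mathcal R)=n+3$.

Put $\mathcal A:=\O_C(h-D)$, of degree $b+w$. Its dual is the line subbundle of $T_x\p^r\otimes\O_C$ given by the directions $\langle x,y\rangle$. By Lemma \ref{lem:Pi}(i), it is the kernel of $\pi^*\varphi$. So there is a surjection $\pi^*\mathcal R\to\mathcal A$. A general local section of $\mathcal R$ generates $\mathcal A$, whence locally $\O_{\overline C}\subset\mathcal R\subset\pi_*\mathcal A\cong\pi_*\O_C$. Therefore
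$$0\leq\chi(\mathcal A)-\chi(\mathcal R)=w-g-1\leq\tbinom n2-g.$$
The right inequality is the first assertion. The left one and \eqref{eq:C} give $-K_X\cdot C\geq(n-1)b+(n-3)w+4$, which implies the second.
\end{proof}

\begin{lemma}\label{lem:index}
If $n\geq5$, then $-K_X$ is not numerically equivalent to $\iota h$ for any integer $\iota$.
\end{lemma}

\begin{proof}
Suppose that it is. As $n$ is odd, Lemma \ref{lem:curve} gives $\iota\geq(n-1)/2\geq2$.

Since $E_Z$ is irreducible, the points of $Y$ with fibre of dimension at least $2$ have codimension at least $2$ in $Y$. So $\tau$ is a smooth blowing-up near a general curve section $B$ of $Y$, and $S:=\tau^{-1}(B)$ is a ruled surface. On $S$, put $\alpha:=H^2$ and $\beta:=H\cdot H_Z=\deg B>0$. The divisor $E|_S\in|2H-H_Z|$ meets the general fibre in two distinct points. So its discriminant is non-zero, and its degree $2(\alpha-\beta)$ is non-negative.

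We compute $2\ch_2(W)\cdot S$ by \eqref{eq:ch2} in two ways. Using $\tau$ and $\deg N_{Y/Z}|_B=-E_Z^2\cdot S$, we get $E_Z^2\cdot S=\alpha-2(n+1)\beta$. Using $\sigma$, we get
$$(2n+3)\alpha-2(2n+3-\iota)(2\alpha-\beta)+4(n+3)(\alpha-\beta).$$
Equating the two gives $(2\iota-n+1)(\alpha-\beta)=(1-\iota)\beta$. The left side is non-negative and the right side is negative, a contradiction.
\end{proof}

\begin{lemma}\label{lem:conic}
If $n\geq5$, then $n=5$ and $\LL_x$ is a smooth conic.
\end{lemma}

\begin{proof}
Given finitely many complete covering families of lines on $X$, consider the quotient of $X$ by chains of these lines \cite[IV.4.16]{Kol}. Its general fibre $G$ is a projective manifold with trivial normal bundle. Every curve in $G$ is numerically a combination of lines of the families \cite[IV.3.13.3]{Kol}.

Suppose that a line through $x$ has $-K_X\cdot\ell=\iota\geq5$, and use its family. Then $-K_G\equiv\iota h$, so $G=X$ by Lemma \ref{lem:fibre}, contradicting Lemma \ref{lem:index}. By \eqref{eq:odd}, all lines through $x$ therefore have $-K_X\cdot\ell=3$. So $\LL_x$ is a smooth curve, possibly empty or disconnected, say of degree $d\geq0$. If it spanned $\p(T)$, then using all covering families we would get $G=X$ and $-K_X\equiv3h$, again a contradiction. So $\LL_x$ lies in a hyperplane.

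For $v\in T$, define a bilinear form on $\widehat\Pi_x$ by $\omega_v(\xi,\eta):=\langle s_v(\xi),\eta\rangle$. It is skew, as one sees by differentiating $\langle q(x,u),q(x,u)\rangle=0$ in the direction $v$. Let $v\in\LL_x$ correspond to the line $\ell$, and lift $v$ to a point of $\ell$. Then
$$\ker\omega_v=\widehat\Pi_x\cap\widehat\Pi_v^\perp=\widehat\Pi_x\cap\widehat\Pi_v.$$
By \eqref{eq:iso}, a vector in this intersection gives a section of $N_X^*(2)|_\ell=\O(1)^4\oplus\O^{n-2}$ with two zeros, that is, the zero section. So $\ker\omega_v=H^0(N_X(-2)|_\ell)$ has dimension $n-2$. It contains $q(v,\widehat T_x)$, which is the fibre of the rank $n-2$ subbundle $N_{\LL_x/\p(T)}(-2)\subset\widehat\Pi_x\otimes\O_{\LL_x}$. Hence the quotient by this subbundle has rank $4$ and carries a non-degenerate $\O(1)$-valued form. It follows that
\begin{equation}\label{eq:deg}
\deg N^*_{\Gamma/\p(T)}(2)=2\deg\Gamma\qquad\text{for each component }\Gamma\text{ of }\LL_x.
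\end{equation}

If a smooth curve $\Gamma\subset\p^k$ is cut out by quadrics, the resulting free system on the blowing-up has top self-intersection $2^k-2\deg\Gamma-\deg N_{\Gamma/\p^k}^*(2)\geq0$. We apply this to $\LL_x$ in $\p(T)$, and in a hyperplane containing it. By \eqref{eq:deg},
$$w=2^{n-1}-4d,\qquad 3d\leq2^{n-2}.$$
For $n\geq9$ we get $w\geq2^{n-1}/3>\binom n2+1$. For $n=7$ we get $d\leq10$ and $w\geq24>22$. Both contradict Lemma \ref{lem:curve}. For $n=5$ we get $d\leq2$ and $16-4d\leq11$, so $d=2$. A line of $\p^4$ does not satisfy \eqref{eq:deg}, so $\LL_x$ is a conic.
\end{proof}

\begin{proposition}\label{prop:quadric}
If $\delta=0$ and $Z$ is a quadric, then $n\in\{1,3\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:conic}, we only have to exclude the case where $n=5$ and $\LL_x$ is a conic.

First, $K_X+3h$ is nef. Otherwise the cone theorem and \eqref{eq:odd} give an extremal ray spanned by a line with $-K_X\cdot\ell=5$. A ray of length $\dim X$ has a contraction of fibre type \cite[Theorem 1.1]{Wi}. Its general fibre is $X$ by Lemma \ref{lem:fibre}, contradicting Lemma \ref{lem:index}.

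A multiple of $K_X+3h$ thus defines a contraction $\phi:X\to X'$. The fibre $G$ through $x$ has $-K_G=3h$ and contains all the lines through $x$. So $\dim G\geq3$, and $G\neq X$ by Lemma \ref{lem:index}. If $\dim G=4$, then $G$ is a cubic, an intersection of two quadrics, a linear section of $\g(1,4)$, or $\p^2\times\p^2$ \cite{Fuj}. In none of these do the lines through a general point form a conic. So $G$ is a $3$-dimensional quadric \cite{KO} and $X'$ is a surface.

Let $B$ be a general hyperplane section of $X'$. The smooth fourfold $X_B:=\phi^{-1}(B)$ is a flat family of quadrics over $B$. Hence it is a divisor of class $2h-A$ in the bundle of rank one quotients of a rank $5$ bundle $\E$ on $B$, for some divisor $A$ on $B$. The normal bundle of $X_B$ in $X$ comes from $B$. So in the Grothendieck group of $X_B$ we have
$$N_X(-2)=13\,\O(-1)-\E^*(-1)-\mathcal T(-2)+\O(-A),$$
where $\mathcal T:=T_B\oplus\O_B(B)$. Let $e,a,t$ be the degrees of $\E,A,\mathcal T$, and let $f$ be the class of a fibre. Then $h^3f=2$ and $h^4=2e-a$. For $j\in\{2,4\}$, the sequence \eqref{eq:iso} gives
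$$0=j!\ch_j(N_X(-2))=(8-2^{j+1})h^j+j(2^{j-1}t-e)h^{j-1}f.$$
From $j=2$ we get $e=2t$, and then from $j=4$ we get $h^4=e$. So $a=e>0$. But the discriminant of the family is a non-zero section of a line bundle of degree $2e-5a=-3e<0$, a contradiction.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\delta>0$, then $b=2$ by Proposition \ref{prop:defective}, and Theorem \ref{thm:AS} applies.

Let $\delta=0$. If $c\geq2$, we are in case (i) by Proposition \ref{prop:scroll}. Otherwise $Z$ is a quadric, $b=n+1$, and $n\in\{1,3\}$ by Proposition \ref{prop:quadric}. For $n=1$ we have $b=2$, and Theorem \ref{thm:AS} applies again.

For $n=3$ we use Staglian\`o's classification (\cite{St2}, summarized in \cite[Table 1]{St3}): the $3$-dimensional base locus of a special transformation of type $(2,4)$ from $\p^8$ onto a factorial quadric is a linear section of $S_4$ or a scroll in lines over a surface. The rulings of such a scroll have $-K_X\cdot\ell=2$, which \eqref{eq:odd} forbids. So we are in case (iii).

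The three cases occur by Theorem \ref{thm:AS} and Example \ref{ex:spinor}. Quadrics and Grassmannians of lines are LQEL-manifolds, so equality holds in \eqref{eq:bound}.
\end{proof}

\begin{corollary}
Let $\Phi:\p^{2n+2}\da Z$ be a special birational transformation of type $(2,b)$ with $n$-dimensional base locus. If $b=3$ or $b\geq5$, then $Z=\p^{2n+2}$.
\end{corollary}

\begin{proof}
Here $\delta=0$ by Proposition \ref{prop:basic}(iv), so Theorem \ref{thm:main} applies.
\end{proof}

We can also add the quadrics to the list of targets in \cite[Corollary 5]{AS}.

\begin{corollary}\label{cor:quadric}
The base locus of a special birational transformation defined by quadrics from $\p^r$ onto a smooth quadric is a quadric of codimension $2$, a hyperplane section of a Severi variety, or a $3$-dimensional linear section of $S_4$.
\end{corollary}

\begin{proof}
For $b\geq2$, apply Theorem \ref{thm:main}. Proposition \ref{prop:basic} also holds for $b=1$. With $c=1$ it gives $\delta=n$ and $r=n+2$, so $X$ is a quadric by its part (iii).
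\end{proof}

\begin{remark}
Equality always holds in \eqref{eq:bound} for $b=1$ \cite{AS}. So a transformation for which \eqref{eq:bound} is strict must have $b\geq2$ and a secant defective base locus. The arguments above do not exclude this possibility.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} P. Aluffi, \emph{Lorentzian polynomials, Segre classes, and adjoint polynomials of convex polyhedral cones}, Adv. Math. 437 (2024); arXiv:2304.02043.

\bibitem{AS} A. Alzati and J. C. Sierra, \emph{Quadro-quadric special birational transformations of projective spaces}, arXiv:1302.5004 (we follow the numbering of the preprint).

\bibitem{AS2} A. Alzati and J. C. Sierra, \emph{Special birational transformations of projective spaces}, Adv. Math. 289 (2016); arXiv:1203.5690.

\bibitem{AW} M. Andreatta and J. A. Wi\'sniewski, \emph{On contractions of smooth varieties}, J. Algebraic Geom. 7 (1998), 253--312.

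\bibitem{ACM} C. Anghel, I. Coand\u a and N. Manolache, \emph{Globally generated vector bundles on $\p^n$ with $c_1=4$}, arXiv:1305.3464.

\bibitem{BS} M. C. Beltrametti and A. J. Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.

\bibitem{ESB} L. Ein and N. Shepherd-Barron, \emph{Some special Cremona transformations}, Amer. J. Math. 111 (1989), 783--800.

\bibitem{FH} B. Fu and J.-M. Hwang, \emph{Special birational transformations of type $(2,1)$}, J. Algebraic Geom. 27 (2018), 55--89.

\bibitem{Fuj} T. Fujita, \emph{Classification theories of polarized varieties}, Cambridge Univ. Press, 1990.

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{IR} P. Ionescu and F. Russo, \emph{Conic-connected manifolds}, J. Reine Angew. Math. 644 (2010), 145--157.

\bibitem{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973), 31--47.

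\bibitem{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Li} Q. Li, \emph{Quadro-quadric special birational transformations from projective spaces to smooth complete intersections}, Internat. J. Math. 27 (2016); arXiv:1503.03385.

\bibitem{Ru} F. Russo, \emph{Varieties with quadratic entry locus, I}, Math. Ann. 344 (2009), 597--617.

\bibitem{Sa} E. Sato, \emph{Projective manifolds swept out by large-dimensional linear spaces}, Tohoku Math. J. 49 (1997), 299--321.

\bibitem{Se} J. G. Semple, \emph{On representations of the $S_k$'s of $S_n$ and of the Grassmann manifolds $G(k,n)$}, Proc. London Math. Soc. 32 (1931), 200--221.

\bibitem{St1} G. Staglian\`o, \emph{On special quadratic birational transformations of a projective space into a hypersurface}, arXiv:1203.5417.

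\bibitem{St2} G. Staglian\`o, \emph{On special quadratic birational transformations whose base locus has dimension at most three}, arXiv:1205.5523.

\bibitem{St3} G. Staglian\`o, \emph{Examples of special quadratic birational transformations into complete intersections of quadrics}, arXiv:1411.1227.

\bibitem{Wi} J. A. Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. 417 (1991), 141--157.

\end{thebibliography}

\end{document}
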